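\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\dd}{{\boldsymbol\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ax}[1]{{\bf [C$\dd$.#1]}}
\newcommand{\Wax}[1]{{\bf [W.#1]}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sm}{\mathsf{S}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\AFF}{\mathsf{AFF}}
\newcommand{\POLY}{\mathsf{POLY}}
\newcommand{\FUN}{\mathsf{FUN}}
\newcommand{\Par}{\mathsf{Par}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}
\title{Uniform Monads on Cartesian Difference Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Cartesian difference categories give a common axiomatization of derivatives and finite differences. Alvarez-Picallo and Lemay showed that each of them carries a tangent bundle monad, and that the Cartesian difference structure lifts to its Kleisli category. In this paper, we determine all the monads that exist uniformly on Cartesian difference categories, and we show that the lifting theorem holds for every one of them. They correspond to finite commutative algebras over a polynomial ring in the infinitesimal extension $\eps$, which are products of Weil algebras with divided powers at $\eps=0$ and split into distinct points at $\eps=1$. In the absence of negatives there is also an explicit positivity condition. In particular, every Cartesian difference category carries jet monads of all orders. Furthermore, over an algebraically closed field of characteristic zero, the monad of a Weil algebra extends from differential to difference categories if and only if the algebra is smoothable. This always holds in dimension at most seven, and it can fail in dimension eight.
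\end{abstract}

\section{Introduction}

Blute, Cockett and Seely introduced Cartesian differential categories \cite{BCS} as an abstract setting for the directional derivative. To accommodate discrete derivatives as well, Alvarez-Picallo and Lemay generalized them to Cartesian difference categories \cite{AL20}. These have an operator $\eps$ which is $0$ in differential calculus and $1$ in the calculus of finite differences. The theory in \cite{AL20} culminates in the theorem that $\T(A)=A\times A$ is a monad whose Kleisli category is a Cartesian difference category. The journal version \cite{AL21} adds a corresponding result for Eilenberg--Moore algebras.

Later work has produced further monads. For $\eps=0$, Lemay \cite{Lemay} isolated conditions under which a monad lifts the differential combinator to its Kleisli category. Walch \cite{Walch}, also for $\eps=0$, constructed monads of iterated tangents and, when the positive integers are invertible, monads of truncated Taylor expansions. In models of linear logic equipped with suitable additional structure, Ehrhard and Walch \cite{EW} obtain monads indexed by a monoid of degrees, which include both Taylor expansions and finite differences. Earlier, over topological rings, Bertram \cite{Bertram} had described difference quotients and jets as scalar extensions, along rings such as $K[t]/(t^2-\eps t)$. However, these constructions do not say which monads the axioms of a Cartesian difference category provide. For smooth manifolds the analogous question has a classical answer: product-preserving bundle functors correspond to Weil algebras \cite[Chapter VIII]{KMS}. To our knowledge, no such classification has been given for Cartesian difference categories.

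In this work we give one. We call a monad \emph{uniform} if it is defined on all Cartesian difference categories and commutes with structure-preserving functors. Our main result, Theorem~\ref{main}, identifies uniform monads with an explicit class of commutative algebras, and proves the lifting theorem for all of them. It holds for the original axioms, with no negatives or division, and also with scalars in any principal ideal domain of characteristic zero. The theorem of \cite{AL20} is the case of the algebra $\Z[\eps][t]/(t^2-\eps t)$. In Section~\ref{secCdC}, we recall the axioms and develop higher derivatives. In Section~\ref{secterms}, we show that the identities we need can be checked in three concrete categories. In Section~\ref{secmonads}, we prove the classification. In Section~\ref{secex}, we give examples, including jets and central differences. Finally, in Section~\ref{secweil}, we show that smoothability is the exact obstruction to extending a Weil monad from derivatives to differences.

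\section{Cartesian Difference Categories}\label{secCdC}

In this section we recall the definition from \cite{AL20}, add scalars to it, and collect some identities. We treat maps $x:C\to A$ as elements of $A$, and write $f(x)$ for $f\circ x$.

\subsection{Difference Combinators and Scalars}

A \textbf{Cartesian left additive category} has chosen finite products, and its hom-sets are commutative monoids. Sums and zeros are preserved by pre-composition, and by post-composition with projections. An \textbf{infinitesimal extension} is an additive operator $\eps$ on each hom-set with $\eps(g\circ f)=\eps(g)\circ f$ and $\eps\langle f,g\rangle=\langle\eps f,\eps g\rangle$.

\begin{definition}
A \textbf{Cartesian difference category} \cite{AL20} is a Cartesian left additive category with an infinitesimal extension and an operator sending $f:A\to B$ to $\dd[f]:A\times A\to B$, such that:
\begin{description}
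\item[\ax0] $f(x+\eps y)=f(x)+\eps\dd[f](x,y)$
\item[\ax1] $\dd[f+g]=\dd[f]+\dd[g]$, $\dd[0]=0$ and $\dd[\eps f]=\eps\dd[f]$
\item[\ax2] $\dd[f](x,y+z)=\dd[f](x,y)+\dd[f](x+\eps y,z)$ and $\dd[f](x,0)=0$
\item[\ax3] $\dd[1_A]=\pi_1$ and $\dd[\pi_i]=\pi_i\circ\pi_1$
\item[\ax4] $\dd[\langle f,g\rangle]=\langle\dd[f],\dd[g]\rangle$ and $\dd[!_A]={!_{A\times A}}$
\item[\ax5] $\dd[g\circ f](x,y)=\dd[g](f(x),\dd[f](x,y))$
\item[\ax6] $\dd^2[f]((x,y),(0,z))=\dd[f](x+\eps y,z)$
\item[\ax7] $\dd^2[f]((x,y),(z,0))=\dd^2[f]((x,z),(y,0))$
\end{description}
\end{definition}

A map $g$ is \textbf{linear} if $\dd[g]=g\circ\pi_1$. Linear maps are additive, commute with $\eps$, and are closed under inverses. If $g$ and $h$ are linear, then $\dd[g\circ f\circ h]=g\circ\dd[f]\circ(h\times h)$ \cite[Section 4.5]{AL20}. We write $\T(f)=\langle f\circ\pi_0,\dd[f]\rangle$.

Throughout, $k$ is either $\N$ or a principal ideal domain of characteristic zero. We put $K=\Z$ in the first case and $K=k$ in the second. We also put $R=k[\eps]$ and $\theta=1-\eps\in K[\eps]$.

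\begin{definition}
A \textbf{Cartesian $\N$-difference category} is any Cartesian difference category. If $k$ is a ring, a \textbf{Cartesian $k$-difference category} is a Cartesian difference category whose hom-monoids are $k$-modules, such that pre-composition, post-composition with projections, $\eps$ and $\dd$ are $k$-linear, and
\begin{equation}\label{scalar}
\theta\dd[f](x,ry)=r\,\theta\dd[f](x,y)\qquad(r\in k).
\end{equation}
\end{definition}

When $\eps=0$, these are the Cartesian $k$-differential categories of Garner and Lemay \cite{GL}. Equation~\eqref{scalar} is vacuous when $\eps=1$. It is automatic for $k=\Z$ and $k=\Q$, because $\theta\dd[f](x,-)$ is additive by Lemma~\ref{higher} below. Hom-sets are $R$-modules, possibly with torsion. We call a linear map \textbf{strictly linear} if it also commutes with the action of $k$. Projections are strictly linear, and so are the maps $A^n\to A^m$ given by matrices over $R$.

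\begin{example}
The following Cartesian $k$-difference categories will be called the \textbf{test categories}.
\begin{enumerate}
\item $\AFF$ has objects $K[\eps]^d$ and affine maps $f(x)=c+Lx$ over $K[\eps]$, with $\dd[f](x,y)=Ly$. The operator $\eps$ is multiplication by $\eps$.
\item $\POLY$ has objects $K^d$ and polynomial maps, with $\eps=0$ and the directional derivative.
\item $\FUN$ has objects $K^d$ and all functions, with $\eps=1$ and $\dd[f](x,y)=f(x+y)-f(x)$.
\end{enumerate}
\end{example}

\subsection{Higher Derivatives}

Put $f^{(0)}=f$ and, for $\vec u=(u_1,\dots,u_m)$,
\[f^{(m+1)}(x;\vec u,y)=\dd[f^{(m)}]((x,\vec u),(y,0)).\]
Parts iv and v of the next lemma are, in low order, due to Alvarez-Picallo and Lemay \cite[Section 4.2]{AL20}.

\begin{lemma}\label{higher}
In any Cartesian difference category:
\begin{enumerate}[i.]
\item $f^{(m)}(x;\vec u)$ is symmetric in the $u_i$, and vanishes if some $u_i$ is $0$;
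\item $f^{(m)}(x+\eps y;\vec u)=f^{(m)}(x;\vec u)+\eps f^{(m+1)}(x;\vec u,y)$;
\item $f^{(m+1)}(x;\vec u,y+z)=f^{(m+1)}(x;\vec u,y)+f^{(m+1)}(x;\vec u,z)+\eps f^{(m+2)}(x;\vec u,y,z)$;
\item $f^{(m+1)}(x;\vec u,\eps y)=\eps f^{(m+1)}(x;\vec u,y)$;
\item $\dd[f](x+\eps y,z)=\dd[f](x+\eps^2y,z)$, and $\eps f^{(m)}=\eps^2f^{(m)}$ for $m\ge2$;
\item $\dd[f^{(m+1)}]((x,\vec u,y),(0,0,z))=f^{(m+1)}(x+\eps y;\vec u,z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part ii is \ax0 for $f^{(m)}$, and iii is \ax2 followed by ii. By the chain rule,
\[\dd[f^{(m+1)}]((x,\vec u,y),(z',0,z))=\dd^2[f^{(m)}]\big(((x,\vec u),(y,0)),((z',0),(z,0))\big).\]
For $z'=0$, \ax6 gives vi. For $z=0$, \ax7 gives the symmetry of $f^{(m+2)}$ in its last two arguments. The other symmetries are inherited from $f^{(m+1)}$, and the vanishing follows from \ax2. This proves i.

For any $g$, applying \ax0 to $\dd[g]$ gives
\[\dd[g](a,\eps c)=\dd[g](a,0)+\eps\dd^2[g]((a,0),(0,c))=\eps\dd[g](a,c).\]
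Taking $g=f^{(m)}$ proves iv. Next, \ax6 and \ax2 give
\[\dd[g](a,c+d)=\dd^2[g]((a,0),(0,c+d))=\dd[g](a,c)+\dd[g](a+\eps^2c,d).\]
Comparing with \ax2, we see that $\dd[g](a+\eps c,d)=\dd[g](a+\eps^2c,d)$ whenever $\dd[g](a,c)=0$. By i, this applies to $g=\dd[f]$, $a=(x,0)$, $c=(y,0)$ and $d=(0,z)$, and yields the first half of v. Applying that identity to $\dd[f]$ gives $f^{(2)}(x;\eps y,z)=f^{(2)}(x;\eps^2y,z)$. Hence $\eps f^{(2)}=\eps^2f^{(2)}$ by i and iv, and the higher cases follow from \ax1. \done
\end{proof}

\begin{lemma}\label{theta}
If $k$ is a ring, then $\theta f^{(m)}(x;-)$ is $R$-multilinear for $m\ge1$, and
$\dd[f](x,y+\theta z)=\dd[f](x,y)+\theta\dd[f](x,z)$.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{scalar} and parts i, iii, iv and v of Lemma~\ref{higher}. Translating $x$ in part v gives $\dd[f](x+\eps\theta z,y)=\dd[f](x,y)$. So by \ax2, $\dd[f](x,\theta z+y)=\dd[f](x,\theta z)+\dd[f](x,y)$. The case $y=\eps z$ shows that $\dd[f](x,\theta z)=\theta\dd[f](x,z)$. \done
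\end{proof}

\section{Terms and Their Normal Forms}\label{secterms}

In this section we show that the test categories detect equality between expressions with a common base point. Testing differential identities by polynomial interpolation follows an idea of Plotkin \cite{Plotkin}, who used it for the theory of partial differentiation.

A functor is \textbf{strict} if it preserves the chosen products, the module structure, $\eps$ and $\dd$ on the nose. The axioms are essentially algebraic, so there are free Cartesian $k$-difference categories on one arrow and on two composable arrows. Their objects are the formal products of the generating objects.

\subsection{Centred Terms}

A \textbf{linear form} is an $R$-linear combination of variables $x_1,\dots,x_n$. For $v\in k^n$ we write $v(x)=\sum v_ix_i$.

\begin{definition}
A \textbf{term} $\tau$ is a finite $R$-linear combination of expressions $f^{(m)}(b;u_1,\dots,u_m)$, where $b$ and the $u_i$ are linear forms. It is \textbf{centred at} $v$ if every $b$ occurring in it has the form $v(x)+\eps y$, with $y$ a linear form.
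\end{definition}

A term turns any map $f:A\to B$ into a map $\tau(f):A^n\to B$, and $\tau(f)$ is $R$-linear in $f$. We use the same language for tuples of terms.

\begin{lemma}\label{closure}
If $\tau$ is centred at $v$, then $\dd[\tau(f)]$ is given by a term in $2n$ variables centred at $(v,0)$.
\end{lemma}
\begin{proof}
By the chain rule it suffices to treat $\dd[f^{(m)}]((b,\vec u),(c,\vec w))$. Use \ax2 to split $(c,\vec w)$ into its $m+1$ components. This changes $(b,\vec u)$ only by multiples of $\eps$. The summand for $c$ is a value of $f^{(m+1)}$, and the others are evaluated by parts i and vi of Lemma~\ref{higher}. \done
\end{proof}

It follows that substituting a tuple centred at $v$ for the arrow in a term centred at $v'$ gives a tuple centred at $v\otimes v'$.

To handle composition, we work in the free category on $f_1:A_0\to A_1$ and $f_2:A_1\to A_2$, with maps out of $A_0^n$. Fix $v\in k^n$. Let $M_0$ be the module of linear forms, and let $b_0=v(x)$. For $\ell=1,2$, put $b_\ell=f_\ell(b_{\ell-1})$, and let $M_\ell$ be the $R$-module generated by
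\[f_\ell^{(m)}(b_{\ell-1};u_1,\dots,u_m)\qquad(m\ge0,\ u_i\in M_{\ell-1}).\]
By Lemma~\ref{higher}.ii, $M_\ell$ also contains the same expressions with base point anywhere in $b_{\ell-1}+\eps M_{\ell-1}$. Thus $M_1$ consists of the terms centred at $v$.

\begin{lemma}\label{composite}
If $\tau$ is centred at $v$, then $\tau(f_2\circ f_1)\in M_2$.
\end{lemma}
\begin{proof}
Each summand is a multiple of $\dd^m[f_2\circ f_1]=\dd^m[f_2]\circ\T^m(f_1)$, evaluated at linear forms of which the first lies in $b_0+\eps M_0$. By Lemma~\ref{closure}, the resulting components of $\T^m(f_1)$ lie in $M_1$, and by \ax0 the first lies in $b_1+\eps M_1$. By Lemma~\ref{closure} again, $\dd^m[f_2]$ is a term centred at its first variable. \done
\end{proof}

\subsection{Completeness of the Test Categories}

Elements of $M_\ell$ can be evaluated in any Cartesian $k$-difference category by choosing $f_1$, $f_2$ and the $x_i$. Two elements \emph{agree} in a category if all their evaluations there coincide.

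\begin{theorem}\label{complete}
Let $z,z'\in M_\ell$, where $\ell\in\{1,2\}$.
\begin{enumerate}[i.]
\item If $z$ and $z'$ agree in $\AFF$, $\POLY$ and $\FUN$, then $z=z'$.
\item If they agree in $\POLY$, then $z,z'\in z_0+\eps M_\ell$ for some $z_0\in M_\ell$. When $z'=b_\ell$, we may take $z_0=b_\ell$.
\end{enumerate}
\end{theorem}
\begin{proof}
We construct a family of generators of each $M_\ell$. Each generator $q$ will be labelled \emph{affine} or \emph{special}. For $k=\N$, special generators satisfy $\eps q=\eps^2q$. For a ring $k$, they are of \emph{type 0}, with $\eps q=0$, or of \emph{type 1}, with $\theta q=0$. Call a generator \emph{visible} in $\AFF$ if it is affine, in $\POLY$ if it is not of type 1, and in $\FUN$ if it is not of type 0. Invisible generators evaluate to zero; in $\AFF$ this is because there is no torsion. We will also ensure the following.
\begin{quote}
$(*)$ In each test category, any finitely many visible generators take linearly independent values under some evaluation.
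\end{quote}
Here independence is over $K[\eps]$ in $\AFF$, and over $K$ otherwise.

The generators of $M_0$ are the $x_i$, all affine, and $(*)$ is clear. Suppose that $M=M_{\ell-1}$ has generators $(q_j)$, and write $f=f_\ell$ and $b=b_{\ell-1}$. For a multi-index $\alpha$, let $f^{(\alpha)}(b;q)$ be the value of $f^{(|\alpha|)}$ at $b$ with $q_j$ repeated $\alpha_j$ times. The generators of $M_\ell$ are:
\begin{itemize}
\item $f(b)$, which is affine, and each $\dd[f](b,q_j)$, with the label of $q_j$;
\item if $k=\N$, the special elements $f^{(\alpha)}(b;q)$ for $|\alpha|\ge2$;
\item if $k$ is a ring, the type 0 elements $\theta f^{(\alpha)}(b;q)$, where $|\alpha|\ge2$ and $\alpha$ involves no $q_j$ of type 1;
\item if $k$ is a ring, the type 1 elements
\[N_u=\dd[f]\Big(b,\sum_j u_jq_j\Big)-\sum_j u_j\,\dd[f](b,q_j),\]
where $u$ is a finitely supported family in $k$ that involves no $q_j$ of type 0, and is neither zero nor a standard basis vector.
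\end{itemize}
The equations required by the labels follow from Lemmas~\ref{higher} and~\ref{theta}.

\smallskip\noindent\emph{Generation.} For $k=\N$, every element of $M$ is a sum of elements $\eps^aq_j$. Expand using parts iii and iv of Lemma~\ref{higher}. This terminates, since each use of iii lowers the total number of summands in the directions minus the order of the derivative.

For a ring $k$ and $m\ge2$, write $f^{(m)}=\theta f^{(m)}+\eps^{m-1}f^{(m)}$, using Lemma~\ref{higher}.v. The first part expands multilinearly, and a summand containing some $q_j=\eps q_j$ of type 1 vanishes. By Lemma~\ref{higher}.ii, the second part is an alternating sum of elements
\[\dd[f](b+\eps y,w)=\dd[f](b,y+w)-\dd[f](b,y)\qquad(y,w\in M).\]
It remains to treat $\dd[f](b,w)$ for $w\in M$. We have $R=k+\theta R$, and $q_j=\theta q_j$ in type 0. So $w=\sum u_jq_j+\theta w'$, with $u_j\in k$ and no $q_j$ of type 0 in the sum. By Lemma~\ref{theta}, $\dd[f](b,w)$ is $N_u$ plus a combination of the $\dd[f](b,q_j)$. For the excluded values of $u$ we have $N_u=0$.

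\smallskip\noindent\emph{Independence.} Finitely many visible generators of $M_\ell$ involve only finitely many $q_j$, all visible. Choose an evaluation making these $q_j$ independent. The new generators are then linearly independent as functionals of a scalar-valued map $f$. In $\AFF$ they are the value of $f$ at $b$ and its slopes along the $q_j$. In $\POLY$ they are distinct partial derivatives at $b$, in characteristic zero. In $\FUN$ they are unitriangular combinations of the values of $f$ at distinct points $b+\sum u_jq_j$. Taking $f$ to be a tuple of sufficiently many scalar-valued maps proves $(*)$.

\smallskip\noindent\emph{Conclusion.} Write $z=\sum r_qq$ with $r_q\in R$. For special $q$, we may assume $r_q\in\N+\N\eps$ if $k=\N$, and $r_q\in k$ if $k$ is a ring. By $(*)$, the values of $z$ in $\AFF$ determine $r_q$ for affine $q$. Its values in $\POLY$ determine $r_q(0)$ for $q$ not of type 1, and its values in $\FUN$ determine $r_q(1)$ for $q$ not of type 0. Together these determine every $r_q$, which proves i. For ii, take $z_0=\sum r_q(0)q$, summed over the $q$ not of type 1. This suffices because $q=\eps q$ in type 1, and because $b_\ell$ is an affine generator. \done
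\end{proof}

\section{Uniform Monads}\label{secmonads}

In this section we prove the main theorem. We first explain why a monad that commutes with $\dd$ lifts the Cartesian difference structure. We then pass from algebras to monads, and back.

\subsection{Cartesian Difference Monads}

The following definition and proposition adapt those of Lemay \cite{Lemay} to arbitrary $\eps$. They abstract the arguments given for $\T$ in \cite{AL20,AL21}.

\begin{definition}
A monad $(\Sm,\mu,\eta)$ on a Cartesian difference category is a \textbf{Cartesian difference monad} if $\eta$ and $\mu$ are linear, $\Sm$ preserves the terminal object, sums, zeros and $\eps$, the map $\omega=\langle\Sm(\pi_0),\Sm(\pi_1)\rangle$ is a linear isomorphism, and $\Sm(\dd[f])=\dd[\Sm(f)]\circ\omega$.
\end{definition}

\begin{proposition}\label{lift}
For a Cartesian difference monad $\Sm$ on $\X$, the Kleisli category is a Cartesian difference category, with the sums, $\eps$ and $\dd$ of $\X$. The same holds for the full subcategory of Eilenberg--Moore algebras whose structure map is linear.
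\end{proposition}
\begin{proof}
The Kleisli category has products $A\times B$, with projections $\eta\circ\pi_i$ and pairing $\omega^{-1}\circ\langle f,g\rangle$. The functor to $\X$ given by $U(f)=\mu\circ\Sm(f)$ is faithful, and it preserves products up to $\omega$. Since $\mu$ is linear, $U$ preserves sums, zeros and $\eps$, and $U(\dd[f])=\dd[U(f)]\circ\omega$. Since $\omega$ and $\omega^{-1}$ are linear, $U$ takes each instance of an axiom to an instance of the same axiom in $\X$, up to these isomorphisms. So the axioms hold by faithfulness.

Algebras with linear structure maps are closed under products. If $f:(A,\nu)\to(B,\nu')$ is a morphism between them, then
\[\dd[f]\circ(\nu\times\nu)\circ\omega=\dd[f\circ\nu]\circ\omega=\dd[\nu'\circ\Sm(f)]\circ\omega=\nu'\circ\Sm(\dd[f]).\]
So $\dd[f]$ is a morphism. Morphisms are closed under sums, zeros and $\eps$ because $\nu'$ is linear. The axioms are inherited from $\X$. \done
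\end{proof}

\begin{definition}
A \textbf{uniform monad} of rank $n$ assigns to every small Cartesian $k$-difference category a monad $\Sm$ with $\Sm(A)=A^n$, in such a way that every strict functor commutes with $\Sm$, $\eta$ and $\mu$. A morphism of uniform monads is a family of monad morphisms preserved by all strict functors.
\end{definition}

We stress that no compatibility between $\Sm$ and products, sums or $\dd$ is assumed.

\begin{lemma}\label{uniform}
For a uniform monad, $\Sm(f)=\tau(f)$ for a fixed $n$-tuple $\tau$ of terms in $n$ variables. The maps $\eta$ and $\mu$, and all morphisms of uniform monads, are fixed matrices over $R$. If $g$ is strictly linear, then $\Sm(g)=g^n$.
\end{lemma}
\begin{proof}
In the free category on $f:A\to B$, consider the maps with the following two properties. Each $A$-component is a linear form in the $A$-variables. Each $B$-component is a linear form in the $B$-variables plus a term in the $A$-variables. These maps include $f$ and the projections. They are closed under composition, pairing, the module operations and, by Lemma~\ref{closure}, $\dd$. Hence every map has this form. This proves the first two claims in the free category, and strict functors carry them to every other category.

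If $g$ is strictly linear, then $g^{(1)}(x;u)=g(u)$ and $g^{(m)}=0$ for $m\ge2$. So $\tau(g)=g^n\circ\tau(1)=g^n$. \done
\end{proof}

In particular $\Sm$ preserves products, with $\omega$ a permutation of coordinates. The monad laws in $\AFF$ say that $\eta$ and $\mu$ make $W=K[\eps]^n$ an associative unital $K[\eps]$-algebra. We call it \textbf{the algebra of} $\Sm$. We write $A\otimes W$ for $A^n$, and $X=\sum X_ie_i$ for its elements, where $(e_i)$ is the basis of $W$.

\subsection{Admissible Algebras}

For a $K[\eps]$-algebra $W$, put $W_0=W/\eps W$ and $W_1=W/\theta W$.

\begin{definition}\label{adm}
A \textbf{connected admissible algebra} is a commutative $K[\eps]$-algebra $W$, free of finite rank $n\ge1$, such that:
\begin{description}
\item[\Wax1] $W_0=K1\oplus\mm$ for a nilpotent ideal $\mm$, and $a^m\in m!\,W_0$ for all $a\in\mm$ and $m\in\N$;
\item[\Wax2] $W_1\cong K^n$ as a $K$-algebra.
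\end{description}
A basis $e_0,\dots,e_{n-1}$ is \textbf{adapted} if $e_0=1$ and the other $e_i$ reduce into $\mm$. For $\alpha\in\N^{n-1}$, let $\gamma_\alpha\in K^n$ be the coordinate vector of $\prod_{i\ge1}e_i^{\alpha_i}/\alpha_i!\in W_0$. If $k=\N$, then $W$ must come with an adapted basis such that:
\begin{description}
\item[\Wax3] the structure constants lie in $\N[\eps]$;
\item[\Wax4] each $e_i$ reduces into $\N^n\subseteq\Z^n\cong W_1$, and for $|\alpha|\ge2$ the coordinate vector $\beta_\alpha$ of $\prod_{i\ge1}\binom{e_i}{\alpha_i}\in W_1$ satisfies $\gamma_\alpha\le\beta_\alpha$ entrywise.
\end{description}
An \textbf{admissible algebra} is a finite product of connected ones. A morphism is a $K[\eps]$-algebra homomorphism whose matrix has entries in $R$.
\end{definition}

Coordinates are always taken in the basis $(e_i)$. If $k$ is a field, \Wax1 says exactly that $W_0$ is a Weil algebra, that is, a finite-dimensional local algebra with residue field $k$.

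We will use Seshadri's theorem \cite{Seshadri}: finitely generated projective modules over $K[\eps]$ are free. For example, the coordinates of $1\in W$ generate the unit ideal, so $W/K[\eps]1$ is projective and hence free. Subtracting constants from a lifted basis shows that adapted bases exist, and we fix one when $k$ is a ring. We write $\chi:W_0\to K$ for the homomorphism with kernel $\mm$. In an adapted basis, $\chi(X)=X_0$.

Any commutative algebra $W$ that is free of rank $n$ and satisfies \Wax2 has a \textbf{standard action} on each test category:
\begin{itemize}
\item in $\AFF$, the map $c+L$ is sent to $c\otimes1+L\otimes W$;
\item in $\POLY$, a polynomial map is evaluated in the algebra $W_0$;
\item in $\FUN$, a function is applied separately at each of the $n$ factors of $W_1$.
\end{itemize}
Directly from these descriptions, the standard actions are functors, commute with $\dd$, and are natural in $W$. Acting by $W$ and then by $W'$ is the same as acting by $W\otimes W'$. We say that a tuple of terms \textbf{realizes} $W$ if it gives the standard action in all three categories.

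\begin{proposition}\label{realize}
Let $W$ be a commutative $K[\eps]$-algebra with a finite basis in which the unit and the structure constants have entries in $R$. Suppose that \Wax2 holds and that $W_0=K1\oplus\mm$ with $\mm$ a nilpotent ideal. Then $W$ is realized by a tuple centred at $\chi$ if and only if it is connected admissible (with the given basis, suitably ordered, if $k=\N$).
\end{proposition}
\begin{proof}
Suppose that $W$ is connected admissible, and put $x=X_0$. If $k=\N$, define
\begin{equation}\label{SN}
\Sm_W(f)(X)=f(x)e_0+\sum_{i\ge1}\dd[f](x,X_i)e_i+\sum_{|\alpha|\ge2}f^{(\alpha)}(x;X)\big(\gamma_\alpha+\eps(\beta_\alpha-\gamma_\alpha)\big).
\end{equation}
By \Wax3 and \Wax4, the sum is finite and its coefficients lie in $\N[\eps]$.

If $k$ is a ring, let $\delta_1,\dots,\delta_n$ be the $K$-linear combinations of the $e_i$ that reduce to the primitive idempotents of $W_1$. They form a basis of $W$. Write $X-xe_0=\sum_pw_p\delta_p$, and define
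\begin{equation}\label{SK}
\Sm_W(f)(X)=f(x)e_0+\sum_p\dd[f](x,w_p)\delta_p+\sum_{|\alpha|\ge2}\theta f^{(\alpha)}(x;X)\gamma_\alpha.
\end{equation}
This sum is finite because $\mm$ is nilpotent.

In $\AFF$, both formulas give $ce_0+LX$. In $\POLY$, both are Taylor's formula. In $\FUN$, the $p$-th factor of \eqref{SK} is $f(x+w_p)$, as required. For \eqref{SN} we use Newton's formula
\[f\Big(x+\sum_{i\ge1} a_iX_i\Big)=\sum_\alpha f^{(\alpha)}(x;X)\prod_{i\ge1}\binom{a_i}{\alpha_i}\qquad(a_i\in\N).\]
So in both cases $W$ is realized.

Conversely, suppose that $\tau$ is centred at $\chi$ and realizes $W$. Expand $\tau$ in the generators of $M_1$ from the proof of Theorem~\ref{complete}.

If $k$ is a ring, pass to an adapted basis. In $\POLY$, the expansion has the form $\sum_\alpha f^{(\alpha)}(x;X)c_\alpha$ with $c_\alpha\in W_0$. Comparison with Taylor's formula, using $(*)$, gives $e^\alpha=\alpha!\,c_\alpha$ whenever $\alpha$ does not involve $X_0$. The multinomial theorem then gives \Wax1.

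If $k=\N$, the expansion is
\[f(b)a+\sum_i\dd[f](b,X_i)a_i+\sum_{|\alpha|\ge2}f^{(\alpha)}(b;X)c_\alpha,\qquad b=\chi(X),\]
where all coefficients have coordinates in $\N[\eps]$. In $\AFF$ we find that $a=1$ and $e_i=\chi(e_i)1+a_i$. Some $\chi(e_i)$ is non-zero, say $\chi(e_0)$. As no cancellation is possible in $\N[\eps]$, these equations force $e_0=1$, and then $\chi(e_i)=0$ for $i\neq0$. So the basis is adapted.

Now evaluate in $\FUN$ with the $X_i$ linearly independent. The expansion only involves values of $f$ on $X_0+\sum\N X_i$, so each $e_i$ reduces into $\N^n$. Comparing with the formulas of Taylor and Newton, using $(*)$, gives $c_\alpha(0)=\gamma_\alpha$ and $c_\alpha(1)=\beta_\alpha$ whenever $\alpha$ does not involve $X_0$. The first equation gives \Wax1 as before. Since $c_\alpha(0)\le c_\alpha(1)$, we also obtain \Wax4. \done
\end{proof}

For a product of connected admissible algebras, we let $\Sm_W$ be the product of the operations attached to the factors.

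\begin{proposition}\label{exist}
For every admissible $W$, the unit and multiplication of $W$ make $\Sm_W$ a uniform monad, each of whose components is a Cartesian difference monad. Every morphism $W\to W'$ gives a morphism $\Sm_W\to\Sm_{W'}$.
\end{proposition}
\begin{proof}
Suppose first that $W$ is connected, and write $\Sm=\Sm_W$. The map $\Sm(1)$ is a matrix, which is the identity because this is so in $\AFF$. Hence $\Sm(g)=g^n$ for strictly linear $g$, as in Lemma~\ref{uniform}.

We check composition in the free category, taking $v=\chi$. The components of $\Sm(f_2\circ f_1)$ lie in $M_2$ by Lemma~\ref{composite}. The components of $\Sm(f_1)$ lie in $M_1$. Its $e_0$-component agrees with $b_1$ in $\POLY$, so it lies in $b_1+\eps M_1$ by Theorem~\ref{complete}.ii. Therefore the components of $\Sm(f_2)\circ\Sm(f_1)$ also lie in $M_2$. The two sides agree in the test categories, so they are equal by Theorem~\ref{complete}.i.

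Let $h:W\to W'$ be a morphism with $W'$ connected. Then $\chi'\circ h=\chi$, because $\mm$ is nilpotent. Using Lemma~\ref{closure}, the two sides of each equation below are centred at the point indicated:
\begin{align*}
h\circ\Sm_W(f)&=\Sm_{W'}(f)\circ h&&\text{at }\chi,\\
\mu\circ\Sm(\Sm(f))&=\Sm(f)\circ\mu&&\text{at }\chi\otimes\chi,\\
\Sm(\dd[f])\circ\omega^{-1}&=\dd[\Sm(f)]&&\text{at }(\chi,0).
\end{align*}
Each equation holds for the standard actions, and so holds everywhere by Theorem~\ref{complete}.i. The first, applied to $K[\eps]\to W$, gives the naturality of $\eta$.

Since $\Sm$ acts componentwise on matrices, the monad laws are the algebra laws of $W$, and $h$ is a monad morphism. The operation $\Sm$ is $R$-linear in $f$, and $\eta$, $\mu$ and $\omega$ are linear. So $\Sm$ is a Cartesian difference monad. It is uniform because it is given by fixed terms and matrices.

A finite product of such monads is again one, and its algebra is the product algebra. A connected $W'$ has no idempotents except $0$ and $1$: this is true of $W'_0$, and an idempotent in $\eps W'$ lies in $\bigcap_m\eps^mW'=0$. So a morphism from a product into $W'$ factors through one of the factors. This proves the general case. \done
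\end{proof}

\subsection{The Algebra of a Uniform Monad}

Now let $\Sm=\tau$ be any uniform monad, with algebra $W$. We begin, as in the classical theory of Weil functors \cite{KMS}, by applying $\Sm$ to a ring object.

\begin{lemma}\label{standard}
The algebra $W$ is commutative and satisfies \Wax2, and $\tau$ realizes $W$.
\end{lemma}
\begin{proof}
In $\POLY$ and $\FUN$, the object $K$ is a commutative $K$-algebra. The functor $\Sm$ preserves products and acts componentwise on addition and scalars. So the modules $W_0$ and $W_1$ acquire commutative $K$-algebra structures $*$, and $\Sm$ evaluates polynomials using $*$. Naturality of $\eta$ shows that the unit of $*$ is the unit of $W$. Naturality of $\mu$ with respect to the multiplication of $K$ says that
\[(a*a')(b*b')=(ab)*(a'b').\]
Taking $a'=b=1$ shows that $*$ is the multiplication of $W$. In particular, $\Sm$ is standard on $\POLY$.

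In $\FUN$, the tuple $\tau$ has the form $\Sm(f)(X)=\sum_uf(u(X))a_u$, for finitely many distinct linear forms $u\in K^n$ and elements $a_u\in W_1$. For $K$-valued $f$, this expression is multiplicative in $f$. Take the $X_i$ to be the standard basis of $K^n$, and take $f$ to be an indicator function. We find that the $a_u$ are orthogonal idempotents. The equation $\Sm(1_K)=1$ says that $X=\sum_u u(X)a_u$ for all $X\in W_1$. So the non-zero $a_u$ form a basis, and the corresponding $u$ are its coordinates. This proves \Wax2, and shows that $\Sm$ is standard on $\FUN$.

In $\AFF$, we have $\Sm(c+L)=\Sm(c)+\Sm(L)$. Here $\Sm(L)=L\otimes W$ by Lemma~\ref{uniform}, and $\Sm(c)=c\otimes1$ by naturality of $\eta$.

Finally, choose $a\in W$ whose image in $W_1\cong K^n$ has distinct entries. By the Vandermonde determinant, $1,a,\dots,a^{n-1}$ are independent modulo $\theta$. They therefore span $W$ over the fraction field of $K[\eps]$, and so $W$ is commutative. \done
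\end{proof}

The tuple $\tau$ may have several centres. To separate them, we use a variant of the family construction. For a Cartesian $k$-difference category $\X$, let $\Par(\X)$ have as objects the pairs $(P,A)$ with $P=K^d$ and $A\in\X$. A map $(g,h):(P,A)\to(P',A')$ consists of a $K$-linear map $g:P\to P'$ and an arbitrary family $(h_p:A\to A')_{p\in P}$. Products and module operations are componentwise, and
\begin{gather*}
(g',h')\circ(g,h)=\big(g'g,(h'_{g(p)}\circ h_p)_p\big),\\
\eps(g,h)=\big(0,(\eps h_p)_p\big),\qquad
\dd[(g,h)]=\big(g\circ\pi_1,(\dd[h_p])_{(p,p')}\big).
\end{gather*}
This is a Cartesian $k$-difference category. The axioms hold in the first component because $g$ is linear. In the second component they are the axioms of $\X$ for each $h_p$, because adding a multiple of $\eps$ does not change the index $p$.

Write $\tau=\sum_v\tau_v$, where $\tau_v$ is centred at $v$, and regard each $v$ as a linear form on $W_0$. Let $E_v$ be the matrix $\tau_v(1)$.

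\begin{lemma}\label{split}
We have $\tau_v(f)=E_v\circ\Sm(f)$, and $W$ is the product of the algebras $W^v=E_vW$. If $E_v\ne0$, then $(W^v)_0=K1\oplus\mm$ for a nilpotent ideal $\mm$, and $v$ is the projection to $(W^v)_0$ followed by its residue map $\chi$.
\end{lemma}
\begin{proof}
In $\Par(\X)$ we have
\begin{equation}\label{par}
\Sm(1_P,h)=\Big(1,\big(\textstyle\sum_v\tau_v(h_{v(Y)})\big)_{Y\in P\otimes W_0}\Big).
\end{equation}
Take $P=W_0^*$, and let $Y$ be the canonical element, so that $v(Y)=v$. Functoriality of $\Sm$ gives, for all families $h$ and $h'$,
\[\sum_v\tau_v(h'_v\circ h_v)=\Big(\sum_v\tau_v(h'_v)\Big)\circ\Big(\sum_v\tau_v(h_v)\Big).\]
Let $h'$ be supported at $v$. Taking $h'_v=1$ and $h$ constantly $f$ gives $\tau_v(f)=E_v\circ\Sm(f)$. Taking $h'_v=f$, with $h$ equal to $1$ at $v$ and $0$ elsewhere, gives $\tau_v(f)=\tau_v(f)\circ E_v$. In particular $E_v$ is idempotent. Taking $h'_v=1$, with $h$ equal to $1$ at $v'\ne v$ and $0$ elsewhere, gives $E_vE_{v'}=0$. Also $\sum_v E_v=\Sm(1)=1$. From now on we discard the $v$ with $E_v=0$, for which $\tau_v(f)=0$.

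Apply these equations to the multiplication map in $\POLY$. They give $E_v(ab)=E_v(E_v(a)E_v(b))$ in $W_0$, so the kernel of $E_v$ on $W_0$ is an ideal. Let $Q$ be the quotient, which is non-zero and torsion-free. Given $a\in W_0$, take $f(z)=(z-v(a))^N$, with $N$ larger than every order of derivative in $\tau$. Then $E_v(f(a))=\tau_v(f)(a)=0$. So $a-v(a)$ is nilpotent in $Q$. It follows that $Q=K1\oplus\mm$, where $\mm$ is the nilradical, and that $v$ is the corresponding algebra homomorphism $W_0\to Q\to K$. In particular, $v(1)=1$ and $v\circ\mu=v\otimes v$.

It remains to see that the decomposition of $W$ respects multiplication. Work in $\Par(\AFF)$ with $P=(W_0\otimes W_0)^*$, and take $h_p=c(p)1$ for a function $c:P\to\{0,1\}$. Apply \eqref{par} twice, and evaluate the naturality of $\mu$ at the canonical element of $P\otimes W_0\otimes W_0$. This gives
\[\sum_{v,v'}c(v\otimes v')\,\mu\circ(E_v\otimes E_{v'})=\sum_vc(v\otimes v)\,E_v\circ\mu.\]
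Distinct pairs $(v,v')$ give distinct forms $v\otimes v'$, and $c$ is arbitrary. So $\mu\circ(E_v\otimes E_{v'})$ is $E_v\circ\mu$ if $v=v'$, and is $0$ otherwise. Hence $W=\prod_vW^v$, and $(W^v)_0=Q$. \done
\end{proof}

\begin{theorem}\label{main}
Let $k$ be $\N$ or a principal ideal domain of characteristic zero. Then $W\mapsto\Sm_W$ is an equivalence from the category of admissible algebras to the category of uniform monads on Cartesian $k$-difference categories. Every uniform monad is a Cartesian difference monad. Consequently its Kleisli category, and its category of algebras with linear structure map, are Cartesian difference categories.
\end{theorem}
\begin{proof}
Proposition~\ref{exist} defines the functor. By Lemma~\ref{uniform}, a morphism of uniform monads is a matrix over $R$. Its compatibility with $\eta$ and $\mu$ in $\AFF$ says that it is an algebra homomorphism. So the functor is fully faithful.

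Let $\Sm$ be uniform, and decompose its algebra as in Lemma~\ref{split}. If $k$ is a ring, each $W^v$ is free by Seshadri's theorem, and we change basis accordingly. If $k=\N$, the $E_v$ are matrices over $\N[\eps]$ with sum $1$. They are therefore diagonal with entries $0$ and $1$, so each $W^v$ is spanned by part of the basis.

By Lemmas~\ref{standard} and~\ref{split}, the restriction of $\tau_v$ to $W^v$ realizes $W^v$ and is centred at its residue map. So $W^v$ is connected admissible by Proposition~\ref{realize}. Now $\tau_v$ and the $W^v$-component of $\Sm_W$ are both centred at $v$, and they agree in the test categories. By Theorem~\ref{complete}.i they are equal. Thus $\Sm\cong\Sm_W$, by a linear isomorphism. The last assertions follow from Propositions~\ref{exist} and~\ref{lift}. \done
\end{proof}

\section{Examples of Uniform Monads}\label{secex}

\subsection{Tangent Bundles}

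Let $k=\N$. Here we list the uniform monads of rank two. The disconnected one is the product of two identity monads.

In the connected case there is an adapted basis $1,t$, with $t^2=at+c$ for some $a,c\in\N[\eps]$. By \Wax1, $a(0)=c(0)=0$. By \Wax2 and \Wax4, $t$ reduces to a pair $(r,s)\in\N^2$ with $|r-s|=1$. Then $c(1)=-rs$, which forces $c=0$ and $rs=0$. So $a(1)=r+s=1$, and $a=\eps^m$ for some $m\ge1$.

Conversely, $\Z[\eps][t]/(t^2-\eps^mt)$ is admissible, since $\gamma_\alpha=\beta_\alpha=0$ for $\alpha\ge2$. Formula \eqref{SN} gives the functor $\T$, with multiplication
\[\mu((x,y),(z,w))=(x,\ y+z+\eps^mw).\]
These algebras have discriminants $\eps^{2m}$, so they are pairwise non-isomorphic. The case $m=1$ of Theorem~\ref{main} recovers the results of \cite{AL20,AL21}.

\subsection{Jets}

Again let $k=\N$. Let $\Lambda\subseteq\N^d$ be finite, non-empty and downward closed. For $\lambda\in\N^d$, put
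\[e_\lambda=\prod_{i=1}^d\frac{t_i(t_i-\eps)\cdots(t_i-(\lambda_i-1)\eps)}{\lambda_i!}\in\Q[\eps,t_1,\dots,t_d].\]
Up to the factorials, these are the polynomials of Hartshorne's deformation of a monomial ideal \cite{Hartshorne}. Say that a finite set coloured by $1,\dots,d$ has \emph{type} $\kappa$ if it has $\kappa_i$ elements of colour $i$. At $\eps=1$, the value $e_\lambda(\kappa)$ counts the subsets of type $\lambda$ in a set of type $\kappa$. Sorting pairs of subsets by their union, and using homogeneity, gives
\[e_\lambda e_{\lambda'}=\sum_\kappa n_{\lambda\lambda'}^\kappa\,\eps^{|\lambda|+|\lambda'|-|\kappa|}e_\kappa.\]
Here $n_{\lambda\lambda'}^\kappa$ counts the pairs of subsets, of types $\lambda$ and $\lambda'$, that cover a set of type $\kappa$. So the $e_\lambda$ span a $\Z[\eps]$-algebra, in which the $e_\kappa$ with $\kappa\notin\Lambda$ span an ideal. Let $W^\Lambda$ be the quotient.

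\begin{corollary}
Every Cartesian difference category carries a monad $\T_\Lambda(A)=A^\Lambda$ whose Kleisli category is a Cartesian difference category. The $\kappa$-component of $\T_\Lambda(f)(X)$ is
\[\sum_{\mathcal C\text{ a partition}}f^{(|\mathcal C|)}(X_0;X_{\mathcal C})+\eps\sum_{\mathcal C\text{ not a partition}}f^{(|\mathcal C|)}(X_0;X_{\mathcal C}).\]
Here $\mathcal C$ ranges over the sets of non-empty subsets covering a fixed set of type $\kappa$, and $X_{\mathcal C}$ lists $X_\lambda$ once for each member of $\mathcal C$ of type $\lambda$.
\end{corollary}
\begin{proof}
The product formula gives \Wax3, and shows that $e_\lambda$ is nilpotent modulo $\eps$ for $\lambda\ne0$. The matrix $(e_\lambda(\kappa))_{\lambda,\kappa\in\Lambda}$ at $\eps=1$ is unitriangular with entries in $\N$. This gives \Wax2 and the first half of \Wax4.

Sorting by unions once more, the $\kappa$-coordinate of $\beta_\alpha$ counts the covers $\mathcal C$ with $\alpha_\lambda$ members of each type $\lambda$. The $\kappa$-coordinate of $\gamma_\alpha$ counts those among them that are partitions. So $\gamma_\alpha$ is integral and $\gamma_\alpha\le\beta_\alpha$, which completes \Wax1 and \Wax4. Now apply Theorem~\ref{main} and formula \eqref{SN} to $W^\Lambda$. \done
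\end{proof}

The choice $\Lambda=\{0,1\}^d$ gives $\T^d$, and $\Lambda=\{0,\dots,m\}$ gives jets of order $m$. When $\eps=0$ and the positive integers are invertible, the latter is Walch's Taylor monad \cite{Walch}, up to rescaling the coordinates by factorials. The corollary needs neither hypothesis.

\subsection{Central Differences}

Let $k=\Q$ and $W=\Q[\eps][t]/(t^2-\eps)$. This algebra is admissible, with $\delta_\pm=(1\pm t)/2$. Formula \eqref{SK} gives
\[\Sm_W(f)(x,y)=\Big(f(x)+\frac{\dd[f](x,y)+\dd[f](x,-y)}2,\ \frac{\dd[f](x,y)-\dd[f](x,-y)}2\Big),\]
and $\mu((x,y),(z,w))=(x+\eps w,y+z)$. For $\eps=0$ this is the tangent bundle monad. For $\eps=1$ its second component is the central difference of $f$. Since $\eps$ is not a square in $\Q[\eps]$, Theorem~\ref{main} shows that $\Sm_W$ has no uniform morphism to the identity monad, in contrast with $\T$.

\section{Weil Monads in Cartesian Difference Categories}\label{secweil}

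In this section we determine which Weil monads have a counterpart for differences. Let $k$ be an algebraically closed field of characteristic zero. Let $V$ be a Weil algebra over $k$, with basis $e_0=1,e_1,\dots,e_{n-1}$, where $e_i\in\mm$ for $i\ge1$. Taylor's formula
\[\Sm_V(f)(X)=\sum_{\alpha\in\N^{n-1}} f^{(\alpha)}(X_0;X)\,e^\alpha/\alpha!\]
defines a Cartesian difference monad on every Cartesian $k$-differential category. Indeed, the proof of Proposition~\ref{exist} applies with $\POLY$ as the only test category, because by Theorem~\ref{complete}.ii agreement in $\POLY$ implies agreement whenever $\eps=0$. We say that $\Sm_V$ \textbf{extends} if it is the restriction of a uniform monad on Cartesian $k$-difference categories.

The algebra $V=k[t_1,\dots,t_d]/I$ is \textbf{smoothable} if $I$ lies in the closure of the open locus of $n$ distinct points in the Hilbert scheme of $n$ points of $\mathbb A^d$. This does not depend on the presentation \cite[Section 4]{CEVV}. The same condition is known to govern which ideal interpolation schemes are limits of Lagrange interpolation \cite{deBoor,Shekhtman}.

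\begin{theorem}\label{smooth}
The monad $\Sm_V$ extends if and only if $V$ is smoothable.
\end{theorem}
\begin{proof}
If $\Sm_V$ extends, the algebra $W$ of the extension is admissible by Theorem~\ref{main}, and $W_0\cong V$. Conversely, suppose that $W$ is admissible with $W_0\cong V$. Choose the adapted basis of $W$ to lift that of $V$. Then \eqref{SK} reduces to $\Sm_V$ when $\eps=0$. So we must show that $V$ is smoothable if and only if there is a finite free commutative $k[\eps]$-algebra $W$ with $W_0\cong V$ and $W_1\cong k^n$.

Given such a $W$, a choice of generators defines a morphism from $\mathbb A^1$ to a Hilbert scheme. It sends $1$ into the open locus of distinct points. Since $\mathbb A^1$ is irreducible, it sends $0$ into the closure of that locus.

Conversely, let $V$ be smoothable. Choose an irreducible curve in the Hilbert scheme that passes through $I$ and meets the open locus. Normalize it, and complete at a point above $I$. We obtain a finite free commutative $k[[\eps]]$-algebra $U$ such that $U/\eps U\cong V$ and $U[\eps^{-1}]$ is \'etale over $k((\eps))$. Every finite extension of $k((\eps))$ is obtained by adjoining a root of $\eps$. So after a base change we may assume that $U[\eps^{-1}]=k((\eps))^n$. Since $U$ is integral over $k[[\eps]]$ and has rank $n$, there is an $N$ with
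\[\eps^Nk[[\eps]]^n\subseteq U\subseteq k[[\eps]]^n.\]
Put $W=U\cap k[\eps]^n$. This is a subalgebra of $k[\eps]^n$ containing $\eps^Nk[\eps]^n$. It is therefore free of rank $n$, and $W_1\cong k^n$. Moreover, the inclusion induces an isomorphism
\[W/\eps^{N+1}k[\eps]^n\cong U/\eps^{N+1}k[[\eps]]^n.\]
The two ideals divided out here lie in $\eps W$ and $\eps U$ respectively. So reducing modulo $\eps$ gives $W_0\cong V$. \done
\end{proof}

\begin{corollary}
The monad $\Sm_V$ extends whenever $\dim V\le7$, and whenever $V$ is generated by two elements. It does not extend for the eight-dimensional algebra
\[V=k[a,b,c,d]/(a^2,\ ab,\ b^2,\ c^2,\ cd,\ d^2,\ ad+bc).\]
\end{corollary}
\begin{proof}
The Hilbert scheme of $n$ points of $\mathbb A^d$ is irreducible for $n\le7$ \cite[Theorem 1.1]{CEVV}, and for $d=2$ \cite{Fogarty}. In these cases every algebra is smoothable.

The displayed algebra is a known non-smoothable one \cite{CEVV}, and we recall how to check this. It is graded with Hilbert function $(1,4,3)$. Let $A_1,A_2,A_3$ be symmetric matrices spanning the annihilator of its quadratic relations. By \cite[Theorem 1.3]{CEVV}, such an algebra is smoothable exactly when
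\[\begin{pmatrix}0&A_1&-A_2\\-A_1&0&A_3\\A_2&-A_3&0\end{pmatrix}\]
is singular. Here we may take $A_i=\left(\begin{smallmatrix}0&B_i\\B_i^{\top}&0\end{smallmatrix}\right)$, where
\[B_1=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad B_2=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad B_3=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\]
After reordering rows and columns, the matrix splits into the analogous $6\times6$ matrix in the $B_i$ and its negative transpose. A vector $(x,y,z)$ in the kernel of the former satisfies $B_1y=B_2z$, $B_1x=B_3z$ and $B_2x=B_3y$. These equations force $x=y=z=0$, so the matrix is invertible. \done
\end{proof}

A monad that is uniform on all Cartesian difference categories is in particular uniform on the Cartesian $k$-difference categories. So the obstruction also applies to the original axioms of \cite{AL20}.

\section{Conclusions and Future Work}

We have classified the uniform monads on Cartesian difference categories, and shown that all of them lift the Cartesian difference structure to their Kleisli categories. The tangent bundle monad corresponds to two points colliding as $\eps$ goes from $1$ to $0$. A connected uniform monad of rank $n$ corresponds to a collision of $n$ points, and the Weil algebras that can be reached in this way are the smoothable ones.

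The classification does not cover monads that depend on extra structure, such as reader monads. It would be natural to ask for a version for Cartesian closed difference categories. Another open direction is that of scalars of positive characteristic. There polynomials no longer detect all higher derivatives, so $\POLY$ would have to be replaced by a category of divided power polynomials. Finally, we do not know a geometric description of the Weil algebras that arise without negatives, that is, of those having a deformation which satisfies \Wax3 and \Wax4.

\end{document}
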